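\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Elementary equivalence of graph products of arbitrary rank]{Elementary equivalence of right-angled Coxeter groups of infinite rank, and the zero--one law for graph products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that first-order sentences about a right-angled Coxeter group can quantify over sets of vertices of its graph. For infinite graphs with a weak extension property this gives a complete classification: two right-angled Coxeter groups, or two right-angled Artin groups, are elementarily equivalent if and only if their graphs satisfy the same weak second-order sentences. We also find a large family of right-angled Coxeter groups of infinite rank that are determined by their elementary theories among all Coxeter groups. In finite rank, we prove that random right-angled Coxeter and Artin groups do not satisfy the first-order zero--one law, and that their almost sure theory is undecidable.
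\end{abstract}
\maketitle

To classify a family of groups up to elementary equivalence is to determine how much of the data defining the groups can be seen by first-order sentences. A graph product is defined by a graph, and the natural guess is that the elementary theory of the group sees the elementary theory of the graph and nothing more.

For finite graphs, M.~Casals-Ruiz, I.~Kazachkov and V.~Remeslennikov \cite{CKR} proved that elementarily equivalent graph products of finite abelian groups are isomorphic. Casals-Ruiz, Kazachkov and J.~de la Nuez Gonz\'alez \cite{CKN} treated much more general vertex groups by interpreting the core of the graph in the group. S.~Andr\'e and G.~Paolini \cite{AP} extended the theorem of \cite{CKR} to even Coxeter groups of finite rank. Other model-theoretic properties of Coxeter groups are studied in \cite{MPS} and, in infinite rank, in \cite{HP}.

In the opposite direction, the theory of a direct product is determined by the theories of the factors, by S.~Feferman and R.~Vaught \cite{FV}. The same holds for a free product, by Z.~Sela \cite{Sela}.

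A single finite graph cannot test the guess above, since elementarily equivalent finite graphs are isomorphic. There are two settings in which it can be tested: infinite graphs, and a fixed sentence evaluated over larger and larger finite graphs. The standard instance of the second is the random graph. It satisfies the zero--one law of Glebskii, Kogan, Liogon'kii and Talanov and of Fagin: the probability of each first-order sentence tends to $0$ or to $1$, see \cite{EF}. Graph products over random graphs were introduced by R.~Charney and M.~Farber \cite{CF}. First-order sentences in Gromov's random groups are studied in \cite{KhS}.

In this paper we show that the guess is wrong in both settings and, for a broad class of graphs, we find the correct answer. For graphs that we call extensible, the elementary theory of the group is exactly as strong as the \emph{weak second-order} theory of the graph (Theorem \ref{thm:class}). It follows that the elementary classification of right-angled Coxeter groups contains the weak second-order classification of all infinite graphs, and that there is no bound on the quantifier complexity needed to define sets in these groups (Corollary \ref{cor:wild}). The extra expressive power also yields rigidity. If the non-commutation graph of a right-angled Coxeter group is connected, locally finite, vertex-transitive and has no twins, then no other Coxeter group has the same theory (Theorem \ref{thm:rigid}). Finally, a single sentence detects the parity of the clique number in a random graph product, so that the zero--one law fails (Theorem \ref{thm:random}).

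Recovering the vertices of the graph from the group goes back to \cite{CKR,CKN}. The new point is to use an \emph{arbitrary} element of the group as a name for a set of vertices. Coding small relations by sets of vertices of a random graph is in the spirit of M.~Kaufmann and S.~Shelah \cite{KS}. For other groups whose theories have weak second-order strength, see \cite{KMS}.

\section{Preliminaries}
\subsection{Graph products of groups}
Graphs are simplicial and non-empty, and may be infinite. Let $\Gamma$ be a graph with vertex set $V$. The complement of $\Gamma$ is called its \emph{diagram}. For $v\in V$, let $\st(v)$ consist of $v$ and its neighbours. For $X\subseteq V$ put
$$
\st(X)=\bigcap_{x\in X}\st(x),\qquad \lk(X)=\st(X)\smallsetminus X,\qquad \cl(X)=\st(\st(X)),
$$
with $\st(\emptyset)=V$. Since $u\in\st(v)$ is a symmetric relation,
\begin{equation}\label{eq:cl}
v\in\cl(X)\iff \st(X)\subseteq\st(v).
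\end{equation}
The map $\cl$ is a closure operator. We call $X$ \emph{closed} if $\cl(X)=X$. Intersections of closed sets are closed. A set is \emph{free} if it is finite and all its subsets are closed.

Let $A_v$, $v\in V$, be non-trivial abelian groups. Their \emph{graph product} $\GG$ over $\Gamma$ is the quotient of their free product in which $A_u$ and $A_v$ commute whenever $u$ and $v$ are adjacent. Its abelianisation is $\bigoplus A_v$. We write $\GG_X$ for the subgroup generated by the $A_v$, $v\in X$. It is the graph product over the full subgraph on $X$, and it is abelian if and only if $X$ is a clique.

If every $A_v$ is a copy of $A$, we write $\GG=\GG(\Gamma,A)$. Thus $\GG(\Gamma,\Z)$ is a right-angled Artin group and $W_\Gamma=\GG(\Gamma,\Z/2)$ is a right-angled Coxeter group, whose generators we identify with the vertices.

We need the following facts. For (1) and (4) see \cite{Green}, for (2) see \cite[Section 3]{AM}, and (3) is a consequence of the description of centralisers in \cite{Bar}. They pass from finite to infinite graphs because every finite subset of $\GG$ lies in some $\GG_X$ with $X$ finite, and $\GG_X$ is a retract.

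\begin{thm}\label{thm:facts}
Let $\GG$ be a graph product of non-trivial abelian groups.
\begin{enumerate}
\item For any family of sets $X_i\subseteq V$ we have $\bigcap\GG_{X_i}=\GG_{\bigcap X_i}$.
\item For each $g\in\GG$ there is a finite set $\supp(g)\subseteq V$, its \emph{support}, such that $g$ is conjugate into $\GG_Y$ if and only if $\supp(g)\subseteq Y$.
\item If $X=\supp(g)$ and $g\in\GG_X$, then the centraliser of $g$ is $C(g)=Z\times\GG_{\lk(X)}$, where $Z$ is an abelian subgroup of $\GG_X$.
\item The non-trivial elements of finite order of $W_\Gamma$ are the conjugates of the involutions $\prod_{v\in K}v$, where $K$ is a non-empty finite clique.
\end{enumerate}
\end{thm}

Every finite set $X$ is a support. Indeed, multiply together one non-trivial element of each $A_v$, $v\in X$, and look at the abelianisation. By (4), two involutions of $W_\Gamma$ are conjugate if and only if they have the same support.

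\subsection{First-order and weak second-order logic}
We write $\equiv$ for elementary equivalence, in the language of groups or of graphs. \emph{Weak monadic logic} extends first-order logic by quantifiers over finite sets. \emph{Weak second-order logic} allows quantifiers over finite relations of every arity. We write $\Gamma\equiv_m\Delta$, respectively $\Gamma\equiv_2\Delta$, if the two graphs satisfy the same sentences of these logics.

Over an infinite graph, a finite word or a finite tree labelled by vertices can be coded by finite relations, using a finite set of vertices as the set of positions. A finite sequence of such objects is coded by adding one coordinate. Hence weak second-order logic can quantify over these objects and can express definitions by finite recursion on them, by formulas that do not depend on the graph; see \cite{KMS}.

\begin{lem}\label{lem:upper}
Let $A$ be a finitely generated abelian group and let $\Gamma$, $\Delta$ be infinite graphs. If $\Gamma\equiv_2\Delta$, then $\GG(\Gamma,A)\equiv\GG(\Delta,A)$.
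\end{lem}
\begin{proof}
Fix a finite presentation of $A$. The group $\GG(\Gamma,A)$ is generated by the pairs $(v,a)$, where $v$ is a vertex and $a$ is a generator of $A$. Its relators are those of $A$ at each vertex and the commutators at each edge. A word is trivial if and only if there is a finite sequence of words leading from it to the empty word, in which each step inserts or deletes a relator or a pair of inverse letters. This is a weak second-order condition. In a sentence about groups, replace the variables by variables for words and each equation by this condition. We obtain an equivalent weak second-order sentence about the graph, the same for all infinite graphs.
\end{proof}

To a graph $\Gamma$ we attach a two-sorted first-order structure $\cS(\Gamma)$. The first sort is $V$, with adjacency. The second sort consists of the sets $\cl(X)$ with $X$ finite; we call them the \emph{named} sets. The two sorts are related by membership.

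\section{Elementary equivalence of graph products}
Throughout this section $\GG$ is a graph product of non-trivial abelian groups over $\Gamma$. We write $x\sim g$ if $x$ commutes with some conjugate of $g$. This is a first-order condition. If $\supp(x)$ is a clique $K$, then $C(x)$ is conjugate to $\GG_{\st(K)}$ by Theorem \ref{thm:facts}(3). By Theorem \ref{thm:facts}(2), for such an $x$ and any $g$,
\begin{equation}\label{eq:sim}
x\sim g\iff\supp(g)\subseteq\st(\supp(x))\iff\supp(x)\subseteq\st(\supp(g)).
\end{equation}

Call a subset $T\subseteq\GG$ \emph{admissible} if the support of each of its elements is a non-empty clique, and $T$ contains all elements whose support is a single vertex. For example, the involutions of $W_\Gamma$ form an admissible set. For $x,y\in T$, write $x\preceq y$ if $x\sim t$ implies $y\sim t$ for all $t\in T$. Applying \eqref{eq:sim}, in particular to the elements $t$ supported on one vertex, we get
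\begin{equation}\label{eq:preceq}
x\preceq y\iff\st(\supp(x))\subseteq\st(\supp(y))\iff\supp(y)\subseteq\cl(\supp(x)).
\end{equation}

\begin{prop}\label{prop:interp}
Suppose that a formula $\tau$ defines an admissible subset of $\GG$ and that all one-element subsets of $V$ are closed. Then $\cS(\Gamma)$ is interpretable in $\GG$, by formulas that depend only on $\tau$. In this interpretation an element $g\in\GG$ represents the set $\cl(\supp(g))$.
\end{prop}
\begin{proof}
Let $T$ be the set defined by $\tau$, and let $P$ be the set of those $x\in T$ for which $x\preceq y$ implies $y\preceq x$ for all $y\in T$. We claim that $P$ is the set of elements supported on one vertex.

If $\supp(x)=\{v\}$ and $x\preceq y$, then $\supp(y)\subseteq\cl(\{v\})=\{v\}$ by \eqref{eq:preceq}. Hence $\supp(y)=\{v\}$ and $y\preceq x$. Conversely, let $x\in P$, let $v\in\supp(x)$, and choose $y$ with support $\{v\}$. Then $x\preceq y$, so $y\preceq x$, and $\supp(x)\subseteq\cl(\{v\})=\{v\}$. This proves the claim.

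Let $v(x)$ be the vertex supporting $x\in P$. For $x,y\in P$ we have $v(x)=v(y)$ if and only if $x\preceq y$. By \eqref{eq:sim}, the two vertices are equal or adjacent if and only if $x\sim y$. This interprets the first sort.

For any $g\in\GG$, \eqref{eq:sim} gives $\st(\supp(g))=\{v(x)\mid x\in P,\ x\sim g\}$. So, by \eqref{eq:cl}, for $y\in P$,
$$
v(y)\in\cl(\supp(g))\iff \forall x\in P\ (x\sim g\rightarrow x\sim y).
$$
As every finite set is a support, the sets $\cl(\supp(g))$ are precisely the named sets. Equality of named sets is defined from membership.
\end{proof}

We now introduce two conditions which guarantee that there are many named sets.

The graph $\Gamma$ is \emph{separated} if there is an $r$ such that every finite set of vertices is a union of $r$ free sets. In a separated graph all one-element sets are closed.

The graph $\Gamma$ is \emph{$\ell$-extensible} if for every set $B$ of at most $\ell$ vertices and all $a,b\in B$, not necessarily distinct, there is a vertex $u\notin B$ with
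\begin{equation}\label{eq:ext}
B\smallsetminus\st(u)=\{a,b\}.
\end{equation}
It is \emph{extensible} if it is $\ell$-extensible for all $\ell\in\N$. Extensible graphs are infinite and form an elementary class. This class contains the Rado graph, and we shall see that every graph is a full subgraph of one of its members.

\begin{lem}\label{lem:examples}
\leavevmode
\begin{enumerate}
\item In an $\ell$-extensible graph, every set of fewer than $\ell$ vertices is free. In particular, extensible graphs are separated.
\item Suppose that the diagram $D$ of $\Gamma$ has at least two vertices and bounded degree, and that for distinct vertices $v,w$ the set $N(w)$ of neighbours of $w$ in $D$ is never contained in $N(v)$. Then $\Gamma$ is separated.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $|X|<\ell$ and $v\notin X$. Apply \eqref{eq:ext} to $B=X\cup\{v\}$ and $a=b=v$. We get $u\in\st(X)\smallsetminus\st(v)$, so $v\notin\cl(X)$.

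(2) Let $X$ be a set of vertices at pairwise distance at least $5$ in $D$, and let $w\in\cl(X)$. By \eqref{eq:cl}, $N(w)\subseteq\bigcup_{x\in X}N(x)$, and $N(w)\neq\emptyset$ by hypothesis. At most one $x\in X$ lies within distance $2$ of $w$. Hence $N(w)\subseteq N(x)$ for this $x$, and $w=x$. So $X$ is closed, and for the same reason so are its subsets. Since $D$ has bounded degree, a greedy colouring partitions $V$ into finitely many such sets $X$.
\end{proof}

Right-angled Artin groups have no involutions, so we need another admissible set. Let $\tau_0(x)$ say: \emph{$x\neq1$, and every element that commutes with $[y,z]$ for all $y,z\in C(x)$ commutes with $x$}.

\begin{lem}\label{lem:tau}
If $\Gamma$ is $3$-extensible, then $\tau_0$ defines an admissible subset of $\GG$.
\end{lem}
\begin{proof}
Suppose that $x$ satisfies $\tau_0$. After conjugating, $x\in\GG_X$ with $X=\supp(x)\ne\emptyset$. By Theorem \ref{thm:facts}(3), commutators of elements of $C(x)=Z\times\GG_{\lk(X)}$ lie in $\GG_{\lk(X)}$, so they commute with $\GG_X$. Then $\tau_0$ gives $\GG_X\subseteq C(x)$. Hence $\GG_X=Z$ is abelian and $X$ is a clique.

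Now let $1\neq x\in A_v$, so that $C(x)=\GG_{\st(v)}$. Let $h$ commute with all commutators of elements of $C(x)$, and let $u\notin\st(v)$. Using \eqref{eq:ext} twice, choose a vertex $b$ adjacent to $v$, and then a vertex $a\notin\{u,v,b\}$ adjacent to $v$ but neither to $u$ nor to $b$. Let $c$ be the commutator of non-trivial elements of $A_a$ and $A_b$. It is a non-trivial element of $A_a*A_b$ that dies in the abelianisation, so $\supp(c)=\{a,b\}$. As $h\in C(c)$, Theorem \ref{thm:facts}(3) gives $h\in\GG_Y$, where $Y=\{a,b\}\cup\lk(\{a,b\})$, and $u\notin Y$. Since $u\notin\st(v)$ was arbitrary, Theorem \ref{thm:facts}(1) gives $h\in\GG_{\st(v)}=C(x)$. Thus $x$ and its conjugates satisfy $\tau_0$.
\end{proof}

In the next proposition nothing is assumed about $\Delta$.

\begin{prop}\label{prop:monadic}
Let $\Gamma$ be a separated graph and let $\Delta$ be any graph. If $W_\Gamma\equiv W_\Delta$, then $\Gamma\equiv_m\Delta$.
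\end{prop}
\begin{proof}
In both groups we take the involutions as the admissible set. Let $r$ be as in the definition of a separated graph. Consider the following sentence $\Theta$: \emph{every involution is a product $x_1\cdots x_r$, where each $x_i$ is either trivial, or is an involution such that any involutions $y,y'$ with $x_i\preceq y\preceq y'\preceq y$ are conjugate}.

The sentence $\Theta$ holds in $W_\Gamma$. Indeed, partition the support of an involution into $r$ free sets $K_i$, and write the involution accordingly as a product of elements $x_i$ with support $K_i$. If $x_i\preceq y\preceq y'\preceq y$, then by \eqref{eq:preceq} the supports of $y$ and $y'$ lie in $K_i$ and have the same closure. Subsets of $K_i$ are closed, so the two supports are equal, and $y,y'$ are conjugate.

Hence $\Theta$ holds in $W_\Delta$. Suppose that $\st(v)\subseteq\st(w)$ for distinct vertices $v,w$ of $\Delta$. Then $v$ and $w$ are adjacent, and the involutions $y=v$ and $y'=vw$ are not conjugate although $y\preceq y'\preceq y$. Write $v=x_1\cdots x_r$ as in $\Theta$. The abelianisation shows that $v\in\supp(x_i)$ for some $i$. Then $x_i\preceq y$, a contradiction. So all one-element sets of vertices of $\Delta$ are closed, and Proposition \ref{prop:interp} gives $\cS(\Gamma)\equiv\cS(\Delta)$.

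In any graph, a named set $F$ is free if and only if $F\smallsetminus\{z\}$ is named for all $z\in F$. Necessity is clear. For sufficiency, write $F=\cl(X)$ with $X$ finite. If $z\in F\smallsetminus X$, then the closed set $F\smallsetminus\{z\}$ contains $X$, which is absurd. So $F=X$ is finite. Every proper subset of $F$ is an intersection of sets $F\smallsetminus\{z\}$, and hence is closed.

Thus we can quantify in $\cS$ over the unions of $r$ free sets. In $\Gamma$ these unions are exactly the finite sets. In particular, they include $\emptyset$ and their family is closed under adding a vertex. This is a first-order property of $\cS(\Gamma)$, so it holds in $\cS(\Delta)$. Therefore in $\Delta$, too, the unions of $r$ free sets are exactly the finite sets. Every weak monadic sentence now has one translation into the language of $\cS$ that is correct for both graphs.
\end{proof}

\begin{thm}\label{thm:class}
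Let $A$ be a non-trivial finitely generated abelian group and let $\Gamma$ and $\Delta$ be extensible graphs. The following are equivalent:
\begin{enumerate}
\item the groups $\GG(\Gamma,A)$ and $\GG(\Delta,A)$ are elementarily equivalent;
\item the graphs $\Gamma$ and $\Delta$ satisfy the same weak monadic sentences;
\item the graphs $\Gamma$ and $\Delta$ satisfy the same weak second-order sentences.
\end{enumerate}
For right-angled Coxeter groups the same holds when $\Gamma$ is extensible and $\Delta$ is arbitrary.
\end{thm}
\begin{proof}
By Lemma \ref{lem:examples}(1), the named sets of an extensible graph are its finite sets. So (1) implies (2), by Lemma \ref{lem:tau} and Proposition \ref{prop:interp}. By Lemma \ref{lem:upper}, (3) implies (1).

To see that (2) implies (3), we code finite relations by finite sets. Given finite sets $B,I,U_1,\dots,U_n$, consider the set of tuples $(x_1,\dots,x_n)\in(B\smallsetminus I)^n$ satisfying
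\begin{equation}\label{eq:code}
\exists i\in I\ \bigwedge_{j=1}^n\ \exists u\in U_j\ \bigl(B\smallsetminus\st(u)=\{i,x_j\}\bigr).
\end{equation}
It is a finite $n$-ary relation. We claim that in an extensible graph every finite relation $R\subseteq V^n$ arises in this way.

Let $F$ be the set of vertices occurring in $R$. Choose a set $I$ disjoint from $F$ and a bijection $i\mapsto(r_1(i),\dots,r_n(i))$ from $I$ to $R$. Put $B=I\cup F$. For each $i$ and $j$ choose a vertex $u_{ij}$ with $B\smallsetminus\st(u_{ij})=\{i,r_j(i)\}$, and put $U_j=\{u_{ij}\mid i\in I\}$. If $i,i'\in I$ and $x_j\notin I$, then $\{i',r_j(i')\}=\{i,x_j\}$ forces $i'=i$ and $x_j=r_j(i)$. So \eqref{eq:code} defines $R$, as claimed. Hence every weak second-order formula whose free variables stand for vertices or finite sets is equivalent to a weak monadic one, the same for all extensible graphs.

Finally, let $A=\Z/2$ and let $\Delta$ be arbitrary. Each of the three conditions implies $\Gamma\equiv\Delta$; for (1) this is Proposition \ref{prop:monadic}. So $\Delta$ is extensible and the previous case applies.
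\end{proof}

\begin{cor}\label{cor:wild}
Let $A$ be a non-trivial finitely generated abelian group.
\begin{enumerate}
\item To each infinite graph $X$ one can attach an extensible graph $\Gamma(X)$ of the same cardinality, so that $\GG(\Gamma(X),A)\equiv\GG(\Gamma(X'),A)$ if and only if $X\equiv_2X'$.
\item There are countable graphs $\Gamma\equiv\Delta$ with $\GG(\Gamma,A)\not\equiv\GG(\Delta,A)$.
\item Let $R$ be the Rado graph. The theory of $\GG(R,A)$ is Turing equivalent to the theory of $(\N,+,\cdot)$. There is no $k$ such that every definable subset of $\GG(R,A)$ is defined by a Boolean combination of formulas with $k$ blocks of quantifiers.
\end{enumerate}
\end{cor}
\begin{proof}
(1) Let $D_0$ be the join of $X$ and a triangle. To obtain $D_{m+1}$ from $D_m$, add for each set of one or two vertices of $D_m$ a new vertex adjacent to exactly this set. Let $D=\bigcup D_m$, and let $\Gamma(X)$ be the graph with diagram $D$. Every finite set of vertices lies in some $D_m$, so $\Gamma(X)$ is extensible. The complement of $X$ is a full subgraph of $\Gamma(X)$.

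A vertex added at stage $m+1$ has at most two neighbours in $D_{m+1}$. Hence every $4$-clique of $D$ lies in $D_0$. Every vertex of $D_0$ lies in a $4$-clique, so $D_0$ is definable in $D$. Removing from $D_0$ any three vertices that are adjacent to all the others leaves a copy of $X$. Thus $\Gamma(X)\equiv_2\Gamma(X')$ implies $X\equiv_2X'$.

Conversely, a vertex of $D$ is specified by a finite tree whose leaves are labelled by vertices of $D_0$ and whose other nodes are labelled by stages. Equality and adjacency are defined by finite recursion on these trees. So $X\equiv_2X'$ implies $\Gamma(X)\equiv_2\Gamma(X')$. Now apply Theorem \ref{thm:class}.

(2) Let $X$ be a one-way infinite path and let $\Gamma=\Gamma(X)$. The copy of $X$ in the diagram of $\Gamma$ is definable without parameters. By compactness, $\Gamma$ has a countable elementary extension $\Delta$ in which the same formula defines a disconnected graph. Connectedness is a weak monadic property, so Theorem \ref{thm:class} applies.

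(3) The graph $R$ is computable, so $\GG(R,A)$ has a computable copy. Hence its theory reduces to arithmetic, and in this copy a formula with $k$ blocks of quantifiers defines a $\Sigma^0_k$ or a $\Pi^0_k$ set.

On the other hand, addition and multiplication of the cardinalities of finite sets are definable in weak second-order logic. By the proof of Theorem \ref{thm:class}, arithmetic is therefore interpretable in $\GG(R,A)$, with $g$ representing the number $|\supp(g)|$. In particular, for every arithmetical $Y\subseteq\N$ the set $\{g\mid|\supp(g)|\in Y\}$ is definable. The set $Y$ reduces to it, because from $m$ we can compute an element with a support of size $m$. It remains to take $Y$ outside $\Delta^0_{k+1}$.
\end{proof}

The next theorem shows that the rigidity proved in \cite{CKR} survives in many cases of infinite rank. Two distinct vertices are \emph{twins} if they have the same neighbours.

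\begin{thm}\label{thm:rigid}
Suppose that the diagram $D$ of $\Gamma$ is connected, locally finite and vertex-transitive, has at least two vertices, and has no twins. Then every Coxeter group, of any rank, that is elementarily equivalent to $W_\Gamma$ is isomorphic to $W_\Gamma$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:facts}(4), $W_\Gamma$ has no element of order $m$ for any finite $m>2$. So an elementarily equivalent Coxeter group is right-angled, say $W_\Delta$. Let $D'$ be the diagram of $\Delta$.

The sets $N(v)$ in $D$ are distinct and have the same finite size, so none contains another. By Lemma \ref{lem:examples}(2) and Proposition \ref{prop:monadic}, $D\equiv_mD'$. Hence $D'$ is connected. Fix vertices $o$ of $D$ and $o'$ of $D'$. For each $m$, a first-order sentence states that all balls of radius $m$ are isomorphic, as rooted graphs, to the ball of radius $m$ about $o$. So the balls of radius $m$ about $o$ and $o'$ are isomorphic for every $m$. They are finite, so K\"onig's lemma yields a compatible sequence of isomorphisms. Its union is an isomorphism $D\to D'$.
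\end{proof}

The theorem applies to every connected, locally finite Cayley graph without twins of an infinite group. For such a graph $D$, the disjoint union of two copies of $D$ is elementarily equivalent to $D$, by Hanf's locality theorem \cite{EF}. So the rigidity of the group cannot be explained by the first-order theory of its graph.

\section{Random graph products}
Fix $0<p<1$. Let $\Gamma_n$ be the random graph on $n$ vertices in which the edges are present independently with probability $p$. Let $\GG_n$ be a graph product of non-trivial abelian groups over $\Gamma_n$, for instance $W_{\Gamma_n}$ or $\GG(\Gamma_n,\Z)$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. We write $\omega(\Gamma_n)$ for the size of a largest clique.

\begin{thm}\label{thm:random}
\leavevmode
\begin{enumerate}
\item There is a sentence $\Phi$ in the language of groups, independent of $p$ and of the vertex groups, such that with high probability $\GG_n\models\Phi$ if and only if $\omega(\Gamma_n)$ is even. Moreover,
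$$
\liminf_{n\to\infty}\Pr(\GG_n\models\Phi)=0\quad\hbox{and}\quad\limsup_{n\to\infty}\Pr(\GG_n\models\Phi)=1.
$$
\item There is no algorithm which, given a sentence whose probability in $\GG_n$ tends to $0$ or to $1$, decides which of the two is the case.
\end{enumerate}
\end{thm}
\begin{proof}
Put $L=\log_{1/p}n$ and $\ell=\lfloor L/2\rfloor$. Fix a set $B$ with $|B|\le\ell$ and $a,b\in B$. The vertices $u\notin B$ satisfy \eqref{eq:ext} independently, each with probability at least $p^\ell(1-p)^2\geq(1-p)^2n^{-1/2}$. So $\Gamma_n$ fails to be $\ell$-extensible with probability at most
$$
(n+1)^{\ell+2}\exp\bigl(-(n-\ell)(1-p)^2n^{-1/2}\bigr),
$$
which tends to $0$. For $k=\lceil3L\rceil$, the expected number of $k$-cliques is at most $(np^{(k-1)/2})^k\le(pn)^{-k/2}$, which also tends to $0$. Hence, with high probability,
\begin{equation}\label{eq:good}
\ell\ge16,\qquad \Gamma_n\hbox{ is $\ell$-extensible},\qquad\omega(\Gamma_n)\leq7\ell.
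\end{equation}
Assume \eqref{eq:good}. By Lemma \ref{lem:examples}(1), every set of fewer than $\ell$ vertices is named. By Lemma \ref{lem:tau} and Proposition \ref{prop:interp}, $\cS(\Gamma_n)$ is interpreted in $\GG_n$ by fixed formulas. It therefore suffices to write sentences about $\cS(\Gamma_n)$.

(1) A \emph{coded set} is a union of $16$ named sets. Every set of at most $7\ell$ vertices is coded. In particular, all cliques are coded.

Given named sets $B_1,U_1,\dots,B_{16},U_{16}$, join distinct vertices $x$ and $y$ if $B_i\smallsetminus\st(u)=\{x,y\}$ for some $i$ and some $u\in U_i$. We call the result a \emph{coded graph} on the vertex set of $\Gamma_n$.

Every graph with at most $7\ell$ edges is coded. Indeed, since $16\lfloor(\ell-1)/2\rfloor\ge7\ell$, its edges can be divided into $16$ groups of at most $(\ell-1)/2$ edges each. Let $B_i$ be the set of endpoints of the edges in the $i$-th group. For each edge $\{x,y\}$ of this group choose a vertex $u$ with $B_i\smallsetminus\st(u)=\{x,y\}$, and let $U_i$ be the set of chosen vertices. The sets $B_i$ and $U_i$ have fewer than $\ell$ elements, so they are named, and they code the given graph.

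Now consider the sentence stating that there is a coded set $K$ such that:
\begin{itemize}
\item $K$ is a clique of $\Gamma_n$;
\item there is a coded graph in which every vertex of $K$ has exactly one neighbour in $K$;
\item for every coded set $K'$ that is a clique of $\Gamma_n$, there is a coded graph in which every vertex of $K'\smallsetminus K$ has a neighbour in $K\smallsetminus K'$, and no vertex of $K\smallsetminus K'$ has two neighbours in $K'\smallsetminus K$.
\end{itemize}
The second condition implies that $|K|$ is even. The third implies that $|K'|\le|K|$ for every clique $K'$. Conversely, a largest clique of even size satisfies both conditions, since the required matchings have at most $7\ell$ edges. So the sentence holds if and only if $\omega(\Gamma_n)$ is even. Let $\Phi$ be its translation into the language of groups.

By the theorem of B.~Bollob\'as and P.~Erd\H{o}s \cite{BE} on the concentration of the clique number, there are integers $n_k\to\infty$ such that $\Pr(\omega(\Gamma_{n_k})=k)\to1$ as $k\to\infty$. Taking $k$ odd and $k$ even gives the two limits.

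(2) Let $\psi$ be a first-order sentence about graphs. Let $\Phi_\psi$ be the translation into the language of groups of the sentence: \emph{the full subgraph on some non-empty named set satisfies $\psi$}.

If $\psi$ has a finite model, then with high probability $\Gamma_n$ contains this model as a full subgraph. Its vertex set is named as soon as $\ell$ exceeds its size, so $\Pr(\GG_n\models\Phi_\psi)\to1$. If $\psi$ has no finite model, then $\Phi_\psi$ is false whenever \eqref{eq:good} holds, so $\Pr(\GG_n\models\Phi_\psi)\to0$. The sentence $\Phi_\psi$ is computable from $\psi$. By Trakhtenbrot's theorem, in the form proved for graphs by I.~Lavrov \cite{Lav}, it is undecidable whether $\psi$ holds in some finite graph.
\end{proof}

\begin{rem}
Our classification does not cover all graphs. For a separated infinite graph, Proposition \ref{prop:monadic} and Lemma \ref{lem:upper} place the theory of $W_\Gamma$ between the weak monadic and the weak second-order theory of $\Gamma$. For extensible graphs the two bounds coincide. We do not know whether the lower bound is exact in general. The arguments above use graphs of unbounded size in an essential way, and they say nothing about the stability of a single finitely generated right-angled Coxeter group.
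\end{rem}

\begin{thebibliography}{99}
\bibitem{AP} S.~Andr\'e, G.~Paolini, \emph{Around first-order rigidity of Coxeter groups}, arXiv:2407.01164.
\bibitem{AM} Y.~Antol\'{\i}n, A.~Minasyan, \emph{Tits alternatives for graph products}, J. Reine Angew. Math. \textbf{704} (2015), 55--83.
\bibitem{Bar} D.~Barkauskas, \emph{Centralizers in graph products of groups}, J. Algebra \textbf{312} (2007), 9--32.
\bibitem{BE} B.~Bollob\'as, P.~Erd\H{o}s, \emph{Cliques in random graphs}, Math. Proc. Cambridge Philos. Soc. \textbf{80} (1976), 419--427.
\bibitem{CKN} M.~Casals-Ruiz, I.~Kazachkov, J.~de la Nuez Gonz\'alez, \emph{On the elementary theory of graph products of groups}, arXiv:2106.03782.
\bibitem{CKR} M.~Casals-Ruiz, I.~Kazachkov, V.~Remeslennikov, \emph{Elementary equivalence of right-angled Coxeter groups and graph products of finite abelian groups}, Bull. Lond. Math. Soc. \textbf{42} (2010), 130--136.
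\bibitem{CF} R.~Charney, M.~Farber, \emph{Random groups arising as graph products}, Algebr. Geom. Topol. \textbf{12} (2012), 979--995.
\bibitem{EF} H.-D.~Ebbinghaus, J.~Flum, \emph{Finite model theory}, 2nd ed., Springer, 1999.
\bibitem{FV} S.~Feferman, R.~Vaught, \emph{The first order properties of products of algebraic systems}, Fund. Math. \textbf{47} (1959), 57--103.
\bibitem{Green} E.~Green, \emph{Graph products of groups}, PhD thesis, University of Leeds, 1990.
\bibitem{HP} T.~Hyttinen, G.~Paolini, \emph{Coxeter groups and abstract elementary classes: the right-angled case}, Notre Dame J. Form. Log. \textbf{60} (2019), 707--731.
\bibitem{KS} M.~Kaufmann, S.~Shelah, \emph{On random models of finite power and monadic logic}, Discrete Math. \textbf{54} (1985), 285--293.
\bibitem{KMS} O.~Kharlampovich, A.~Myasnikov, M.~Sohrabi, \emph{Rich groups, weak second-order logic, and applications}, in: Groups and Model Theory, GAGTA Book 2, De Gruyter, 2021, 127--193.
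\bibitem{KhS} O.~Kharlampovich, R.~Sklinos, \emph{First-order sentences in random groups}, arXiv preprint, 2021.
\bibitem{Lav} I.~Lavrov, \emph{Effective inseparability of the sets of identically true formulae and finitely refutable formulae for certain elementary theories}, Algebra i Logika \textbf{2} (1963), 5--18.
\bibitem{MPS} B.~M\"uhlherr, G.~Paolini, S.~Shelah, \emph{First-order aspects of Coxeter groups}, J. Algebra \textbf{595} (2022), 297--346.
\bibitem{Sela} Z.~Sela, \emph{Diophantine geometry over groups X: the elementary theory of free products of groups}, arXiv:1012.0044.
\end{thebibliography}
\end{document}
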